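\documentclass{article}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}
\newcommand{\vbl}{\mathsf{vbl}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\title{The Worst-Case Complexity of the Dynamic Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the \emph{worst-case} update time of the dynamic Lov\'asz Local Lemma against an \emph{adaptive} adversary, up to the polynomial in the exponent. Earlier algorithms have amortized bounds or need an oblivious adversary.

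\smallskip
Consider flaws on at most $k$ out of $n$ Boolean variables that satisfy the polynomial LLL criterion. We maintain a flawless assignment in worst-case time $2^{\poly(k,\log\log n)}$ per insertion or deletion of a flaw. For CNF formulas of dependency degree $d$, the time is quasi-polynomial in $d\log n$.

\smallskip
We also prove that the exponential dependence on $k$ is necessary. Every algorithm that accesses flaws by evaluating them needs worst-case update time $2^{k^{\Omega(1)}}$, for $k$ up to $\log^{30}n$. With $k,d\le\polylog n$, where the amortized cost is polylogarithmic, the worst-case cost is $2^{\Omega(\sqrt{\log n\log\log n})}$. The amortization in the general theorem of Haeupler, Mitrovi\'c, Ramachandran, Sheu and Tarjan therefore cannot be removed.
\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma (LLL) \cite{EL75} concerns bad events, or \emph{flaws}, defined on independent variables. If each flaw has probability at most $p$ and shares variables with at most $d$ flaws, and $epd\le1$, then some assignment avoids them all. Beck \cite{Beck91} and Alon \cite{Alon91} gave the first algorithms for finding such an assignment. Moser and Tardos \cite{MT10} showed that it suffices to keep resampling the variables of a present flaw.

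Haeupler, Mitrovi\'c, Ramachandran, Sheu and Tarjan \cite{HMRST26} recently introduced the dynamic LLL, in which flaws are inserted and deleted over time. They proved that resampling takes few steps per update \emph{on average}, even against an adversary who sees the random bits. Ghaffari and Peng \cite{GP26} bound the expected cost of \emph{each} update, but only against an oblivious adversary. The strongest guarantee for a randomized dynamic algorithm combines the two, so we ask:
\begin{center}
\emph{How fast can every single update be, when the adversary is adaptive?}
\end{center}
To our knowledge, no nontrivial upper or lower bound has been published. The difficulty is that an adaptive adversary can spend many cheap updates preparing a large region in which a small change forces a long cascade. An amortized algorithm pays for the cascade with those updates. A worst-case algorithm must keep the region from being built.

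We show that this is possible when flaws have few variables and impossible when they have many.

\subsection{Our results}

Throughout, there are $n$ uniform Boolean variables, and each flaw depends on at most $k$ of them. (For domains of size $2^b$, replace $k$ by $kb$.)

\paragraph{Worst-case dynamic LLL.}
Our algorithm works under the polynomial criterion, which is standard for distributed algorithms and is also the setting of \cite{GP26}.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that the following holds for dynamic instances with $p\le d^{-C}$. A randomized algorithm maintains an assignment with worst-case update time
\[
T=2^{\poly(k,\log\log n)}
\]
after $O(nT)$ preprocessing. Against any adaptive adversary, its first $q$ outputs are all flawless with probability at least $1-q\,n^{-\Omega(\log n)}$.
\end{theorem}

\paragraph{Amortization is necessary (Section~\ref{sec:lower}).}
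An algorithm is \emph{black-box} if it is told the variable set of each flaw and learns about the flaw only by evaluating it on assignments of its choice. The Moser--Tardos algorithm, its dynamic version in \cite{HMRST26}, and the algorithm of Theorem~\ref{thm:upper} are all black-box.

\begin{theorem}[Informal version of Theorem~\ref{thm:lower}]\label{thm:lower-informal}
For $k\le\log^{30}n$, every black-box algorithm has worst-case update time $2^{k^{\Omega(1)}}$ against an adaptive adversary, even if $d\le k^2$ and $p\le 2^{-k^{\Omega(1)}}$. In particular, there are instances with $k,d\le\polylog n$ that require time $2^{\Omega(\sqrt{\log n\log\log n})}$.
\end{theorem}

So for $\log\log n\le k\le\log^{30}n$, the black-box complexity under the polynomial criterion is $2^{k^{\Theta(1)}}$. The lower bound is unconditional. It already applies to the expected number of variables changed by one update, and the adversary looks at only one output. On the same flaws, the amortized cost \cite{HMRST26} and the expected cost against an oblivious adversary \cite{GP26} are $\poly(k,\log n)$.

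\paragraph{CNF formulas (Section~\ref{sec:cnf}).}
Clauses can be shortened, which removes the dependence on $k$.

\begin{theorem}\label{thm:cnf}
Suppose every clause has at least $\lceil C\log d\rceil$ distinct variables and shares variables with at most $d$ clauses. Then a satisfying assignment can be maintained against an adaptive adversary in worst-case time $2^{\poly(\log d,\log\log n)}$ per update, with the success probability of Theorem~\ref{thm:upper}.
\end{theorem}

\paragraph{Limitations.}
The amortized theorem of \cite{HMRST26} holds close to the threshold $epd=1$, beyond the variable setting, and against an adversary who knows future random bits. Theorem~\ref{thm:upper} has none of these features, and we do not optimize $C$ or the polynomial. Theorem~\ref{thm:lower-informal} says nothing about algorithms that inspect the description of a flaw.

\subsection{Related work}

\paragraph{Proactive resampling.}
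Resampling an object at geometrically growing delays after the adversary touches it is an idea of Bernstein et al.\ \cite{BBG22}; see also \cite{BSS22}. Haeupler and Paramonov \cite{HP26} study in general how far an adaptive adversary can bias a random assignment maintained in this way. Section~\ref{sec:layers} uses the same schedule, deamortized by background rebuilding \cite{Ove83}. Our addition is to resample with a probability that decays with the distance from the update. This limits the adversary's gain to a factor arbitrarily close to $1$ per variable.

\paragraph{Distributed LLL.}
We use the shattering argument of \cite{Beck91,Alon91} and the network decomposition of Rozho\v{n} and Ghaffari \cite{RG20}, run with a false graph size as in \cite{CKP19}. Fixing variables cluster by cluster is from \cite{FG17}, and calling a flaw dangerous when erasing variables can make it likely is from \cite{GHK18}. Section~\ref{sec:amplify} adapts the exponent amplification of Flin, Ghaffari, Halld\'orsson, Maus and Nolin \cite{FGHMN26}. The construction is theirs. We modify it so that its repair step is deterministic and dynamic, and so that the new flaws are sums of functions of few variables.

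\paragraph{Separations.}
Beimel et al.\ \cite{BKM22} and Bernstein et al.\ \cite{BBFKS25} separate oblivious from adaptive adversaries for other dynamic problems, under cryptographic or fine-grained assumptions.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:setup} gives the model and an overview. Sections~\ref{sec:layers}--\ref{sec:amplify} prove Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves the lower bound and can be read independently of them. Section~\ref{sec:cnf} treats CNF formulas, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Logarithms are base $2$, and $n$ is sufficiently large. The set of variables is $V$.

\subsection{Weighted flaws}

The algorithm needs a slightly more general kind of flaw.

\begin{definition}
A \emph{weighted flaw} $F$ consists of a nonempty variable set $\vbl(F)$ and a function $f_F$. The function is a sum of nonnegative \emph{terms}, each given by its table on a subset of $\vbl(F)$. The flaw is \emph{present} in an assignment $x$ if $f_F(x)\ge1$.

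A set of weighted flaws is a \emph{$(k,d,\lambda)$-instance} if every term has at most $k$ variables, every flaw shares variables with at most $d\ge2$ flaws (counting itself), and $\E f_F\le d^{-\lambda}$ for all $F$. It has \emph{size} $S\ge 2^k$ if each flaw is described by at most $S$ words.
\end{definition}

An ordinary flaw has a single term, its indicator. From now on we drop the word ``weighted''. For $U\subseteq V$, let $f^U(x)$ be the mean of $f$ when the variables in $U$ are uniform and the others are as in $x$. This operation acts term by term and preserves the mean.

\subsection{The dependency graph}

The graph $G$ of an instance joins two flaws if they share a variable. Otherwise they are \emph{disjoint}. The ball $B(F,r)$ of radius $r$ has at most $d^r$ flaws, and there are at most $nd$ flaws in total. The power $G^r$ joins flaws at distance at most $r$.

For a variable $v$ and a set $\cD$ of flaws, $\dist(v,\cD)$ is the least distance from a flaw containing $v$ to $\cD$, and is $\infty$ if there is none. If $v\in\vbl(F)$, then $\dist(F,\cD)-1\le\dist(v,\cD)\le\dist(F,\cD)$. This gives the following.

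\begin{observation}\label{obs:dist}
Let $\cC$ be a set of flaws that induces a graph of diameter less than $w$. The values $\dist(v,\cD)$ for $v\in\vbl(\cC)$ are all infinite or differ by at most $w$. They are all less than $w$ if $\cC\cap\cD\ne\emptyset$.
\end{observation}

\subsection{Known results}

In a graph of maximum degree $\Delta$, a vertex lies in at most $(e\Delta)^s$ connected sets of size $s$.

Consider $m$ independent samples from $[-1,1]$, or $m$ samples without replacement from a finite population in $[-1,1]$. By Hoeffding's inequality \cite{Hoe63}, their average exceeds its mean by $\eta$ with probability at most $e^{-\eta^2m/2}$. The same bound holds for the lower tail.

\begin{theorem}[{\cite[Theorem 2.3]{RG20}}]\label{thm:rg}
There is a deterministic distributed algorithm for graphs with at most $N$ vertices and distinct labels in $[N]$ that runs in $O(\log^7N)$ rounds and colors the vertices with $O(\log N)$ colors. Any two vertices in the same connected component of a color class are at distance $O(\log^3N)$ in the graph.
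\end{theorem}

Each round of this algorithm only counts and relabels, so it can be simulated in polynomial time.

\section{The Worst-Case Dynamic Lov\'asz Local Lemma}\label{sec:setup}

\subsection{Dynamic setup}

The instance starts empty. Each update inserts or deletes one flaw, and $\cF_t$ denotes the instance after update $t$. A reinserted flaw counts as new. Every $\cF_t$ satisfies fixed bounds on $k$, $d$ and $p$ that are known to the algorithm.

The algorithm stores its output explicitly in an array. The \emph{recourse} of an update is the number of entries it changes. An \emph{adaptive} adversary chooses each update knowing all earlier outputs and all random bits used so far.

\subsection{Overview of the analysis}

The adversary has two weapons. It can design a new flaw to fit the current values, so the algorithm should resample near each insertion. But then it can insert flaws exactly where it dislikes the values and keep the values that it likes. This \emph{selection} biases the old flaws on the boundary of the resampled region.

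\paragraph{Step 1 (Removing the boundary).}
We let the resampling probability decay slowly with distance. All variables of a small connected set then have almost the same probability, so the adversary cannot choose among them. We obtain a \emph{base assignment} that passes every local test that a random assignment passes with overwhelming probability (Section~\ref{sec:layers}).

\paragraph{Step 2 (Repairing the base).}
The base contains flaws, and they may form large components. We show only that they are sparse in every ball of radius $\poly(k,\log\log n)$. This is a local test, and it suffices for a deterministic local repair when the instance has large slack (Section~\ref{sec:slack}).

\paragraph{Step 3 (Creating slack).}
A few rounds of exponent amplification turn the polynomial criterion into large slack (Section~\ref{sec:amplify}).

\medskip
Step 1 needs a decay radius that grows with $k$. The lower bound shows that this cost is real: an algorithm with small recourse must leave a boundary somewhere in a product space, and the adversary can hide a cascade there.

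\section{Layered resampling -- proof of robustness}\label{sec:layers}

In this section the variables take values in an alphabet $\Sigma$ whose size is a power of two.

\begin{definition}
A \emph{test family} assigns to each $(k,d,\lambda)$-instance $\cG$ a finite indexed family $\cT(\cG)$ of nonnegative functions on $\Sigma^V$. Each $\phi\in\cT(\cG)$ depends only on a set $\vbl(\phi)\subseteq\vbl(\cG)$, and $\cT(\cG)\subseteq\cT(\cG')$ whenever $\cG\subseteq\cG'$. The \emph{$g$-weight} of the family is
\[
\sup_{\cG}\sum_{\phi\in\cT(\cG)}(1+2/g)^{|\vbl(\phi)|}\,\E\phi,
\]
where the expectation is over a uniform assignment.
\end{definition}

\begin{theorem}\label{thm:layers}
Let $g$ be a power of two and $w\ge1$ an integer. There are $L=O(\log n)$, $R=O(g\log(gL))$ and an algorithm that maintains $y\in\Sigma^V$ in worst-case time $d^{O(Rw)}\poly(S,\log n,\log|\Sigma|)$ with the following guarantee.

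Fix an adaptive adversary, a time $t$, and a test family of $g$-weight $\mu$. With probability at least $1-L(R+1)^L\mu$, every $\cC\subseteq\cF_t$ that induces a graph of diameter less than $w$ satisfies $\sum_{\phi\in\cT(\cC)}\phi(y)<1$ at time $t$.
\end{theorem}

\subsection{The algorithm}

Let $\ell=\lceil\log n\rceil$, and let $L$ be the least power of two that is at least $3\ell+1$. Define
\[
m_0=0,\qquad m_{a+1}=\min\{gL,\ m_a+\lfloor m_a/g\rfloor+1\},\qquad \alpha(a)=m_a/(gL).
\]
Let $R$ be the first index with $\alpha(R)=1$. Then $R=O(g\log(gL))$, and for all $a\ge0$,
\begin{equation}\label{eq:alpha}
\alpha(a+1)\le(1+1/g)\,\alpha(a)+1/(gL).
\end{equation}

\paragraph{Layers.}
For each level $i\in\{0,\dots,\ell\}$, a \emph{layer} is born after every update $\tau$ that is divisible by $2^i$. Its \emph{sources} $\cD$ are the flaws of $\cF_\tau$ that were inserted after time $\tau-6\cdot2^i$. The \emph{target height} of a variable $v$ is
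\[
\max\{0,\ R-\lfloor\dist(v,\cD)/w\rfloor\},
\]
with distances measured in $\cF_\tau$. At level $\ell$, every target height is $R$ instead.

The \emph{support} of the layer is the set of variables of positive target height. Each of them gets a fresh uniform value $z(v)\in\Sigma$ and a fresh uniform threshold $\theta(v)\in[gL]$. In the analysis we imagine that these are drawn for all variables.

\paragraph{Life cycle.}
A layer of level $i\ge1$ goes through four phases of $2^i$ updates each, and is then discarded.
\begin{enumerate}
\item \emph{Building.} Compute the support by breadth-first search in $\cF_\tau$ and draw the random values.
\item \emph{Fading in.} Each variable of the support has a \emph{cap}, initially $0$. Make $R$ passes over the support, each raising every cap by one.
\item \emph{Full.} All caps equal $R$.
\item \emph{Fading out.} Make $R$ passes, each lowering every cap by one.
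\end{enumerate}
A layer of level $0$ is built at once, is full immediately, and replaces the previous one. Layers born at times $\tau\le0$ see the empty instance and are prepared during preprocessing.

\paragraph{The assignment.}
A layer is \emph{visible} after its building phase. The \emph{height} $h(v)$ in a visible layer is the minimum of the target height and the cap, and is $0$ outside the support. The layer \emph{covers} $v$ if $\theta(v)\le m_{h(v)}$.

Order the visible layers from newest to oldest, breaking ties by level. We set $y_v$ to the value $z(v)$ of the first layer that covers $v$. This is well defined, because the full layer of level $\ell$ covers every variable.

\paragraph{Running time.}
A layer of level $i<\ell$ has at most $6\cdot2^iSd^{Rw}$ variables in its support. A layer of level $\ell$ has $n\le2^\ell$. We spread the work of each phase evenly over its $2^i$ updates.

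At most $L$ layers are visible, so $y_v$ can be recomputed with $O(L)$ dictionary operations when a height changes. To search in $\cF_\tau$, we keep time-stamped old versions of the list of flaws of each variable. This gives the time bound of Theorem~\ref{thm:layers}.

\subsection{Bounding the adversary's choices}

Fix $t$. The list of visible layers depends only on $t$. Number them $1,2,\dots$ in the order above, and write $h_j,\theta_j,z_j$ for the data of layer $j$.

\begin{claim}\label{clm:smooth}
Let $\cC\subseteq\cF_t$ be nonempty and induce a graph of diameter less than $w$. There are a layer $J$, born at a time $\tau$ with $\cC\subseteq\cF_\tau$, and a vector $a\in\{0,\dots,R\}^J$ with $a_J=R$, such that
\[
h_j(v)\in\{a_j,a_j+1\}\qquad\text{for all }j\le J\text{ and }v\in\vbl(\cC).
\]
\end{claim}

\begin{proof}
Let $\tau^*$ be the last time at which a flaw of $\cC$ was inserted. Each level $i$ has exactly one full layer, born at a time $\tau_i\ge t-3\cdot2^i$, and $\tau_0=t$. Take the largest $i$ with $\tau_i\ge\tau^*$, and let $J$ be the full layer of that level.

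Every layer $j\le J$ was born in $[\tau^*,t]$, so its instance contains $\cC$. By Observation~\ref{obs:dist}, its target heights on $\vbl(\cC)$ differ by at most one. Its caps also differ by at most one, and hence so do its heights.

It remains to show that $h_J=R$ on $\vbl(\cC)$. This is clear if $i=\ell$. Otherwise $\tau^*>\tau_{i+1}\ge\tau_i-6\cdot2^i$, so the newest flaw of $\cC$ is a source of $J$. Observation~\ref{obs:dist} then shows that every target height on $\vbl(\cC)$ is $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
Fix a layer $J$ with birth time $\tau$, and a vector $a$ with $a_J=R$. Call $j\le J$ a \emph{candidate} for $v$ if
\[
\theta_j(v)\le m_{a_j+1}\qquad\text{and}\qquad\theta_i(v)>m_{a_i}\ \text{ for all }i<j.
\]
By \eqref{eq:alpha}, the expected number of candidates for $v$ is
\[
\sum_{j\le J}\alpha(a_j+1)\prod_{i<j}(1-\alpha(a_i))
\le\Bigl(1+\frac1g\Bigr)\sum_{j\le J}\alpha(a_j)\prod_{i<j}(1-\alpha(a_i))+\frac{J}{gL}
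\le1+\frac2g.
\]

A \emph{selection} for a test $\phi$ picks a candidate $j_v$ for every $v\in\vbl(\phi)$. Define
\[
Z(J,a)=\sum_{\phi\in\cT(\cF_\tau)}\ \sum_{\text{selections}}\phi\bigl((z_{j_v}(v))_{v\in\vbl(\phi)}\bigr).
\]
Condition on the first $\tau$ updates. This fixes $\cT(\cF_\tau)$. The values and thresholds of layers $1,\dots,J$ are drawn later, so they remain independent and uniform. The candidates depend only on the thresholds, and each selection evaluates $\phi$ at a uniform point. Hence $\E Z(J,a)\le\mu$.

Note that $Z(J,a)$ does not involve the actual heights, which the adversary controls. By Markov's inequality and a union bound, all the $Z(J,a)$ are less than $1$ with probability at least $1-L(R+1)^L\mu$.

Now take any $\cC$, with $J$ and $a$ from Claim~\ref{clm:smooth}. For $v\in\vbl(\cC)$, the first layer that covers $v$ is a candidate. Since $\cT(\cC)\subseteq\cT(\cF_\tau)$, we get $\sum_{\phi\in\cT(\cC)}\phi(y)\le Z(J,a)<1$.
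\end{proof}

\section{Instances with large slack -- proof of correctness}\label{sec:slack}

\subsection{Repairing blocks of variables}

A \emph{configuration} consists of an instance, an assignment $x$, and disjoint sets of variables called \emph{blocks}. Let $U$ be the union of the blocks, and let $\Theta=2^\kappa D$. The configuration is \emph{$(\kappa,D)$-good} if
\begin{enumerate}
\item[(i)] every flaw meets at most $\kappa$ blocks,
\item[(ii)] every block meets at most $D$ flaws, and
\item[(iii)] $f_F^U(x)<\Theta^{-\kappa}$ for every flaw $F$.
\end{enumerate}
When a configuration changes, a flaw is \emph{affected} if it is new, or if the value $x_v$ or the block of one of its variables $v$ has changed.

\begin{lemma}\label{lem:blocks}
For any sequence of $(\kappa,D)$-good configurations that starts with the empty instance, we can deterministically maintain a flawless assignment that agrees with $x$ outside $U$. Only blocks that are new or meet an affected flaw get new values. Each takes time polynomial in its size, $S$, $D$ and $2^\kappa$.
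\end{lemma}

\begin{proof}
Let $I$ be a set of blocks that meet $F$ and currently have values. Let $e(F,I)$ be the mean of $f_F$ when the variables outside $U$ follow $x$, the blocks in $I$ take their values, and the other blocks are uniform. We keep the invariant
\[
e(F,I)<\Theta^{|I|-\kappa}\qquad\text{for all such }F\text{ and }I.
\]
Once all blocks have values, the invariant and (i) show that no flaw is present.

After a change, erase the values of all blocks that meet an affected flaw. New blocks have no values yet. For an affected flaw only $I=\emptyset$ remains, which is covered by (iii). The other flaws keep the invariant.

Now give values to these blocks one at a time. A block $b$ adds at most $D2^{\kappa-1}$ pairs $(F,I)$ with $b\in I$. For uniform values on $b$, the ratio $e(F,I)/\Theta^{|I|-\kappa}$ has mean $e(F,I\setminus\{b\})/\Theta^{|I|-\kappa}<1/\Theta$. So the sum of the ratios has mean less than $1/2$. The method of conditional expectations finds values for which the sum is less than $1$, and the invariant holds again.
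\end{proof}

\subsection{The algorithm for large slack}

\begin{theorem}\label{thm:slack}
There is a constant $C_0$ such that the following holds whenever $\lambda$ is an even integer with
\begin{equation}\label{eq:slack}
\lambda\ge C_0\bigl((1+k/\lambda)\log d+\log\log n\bigr)^2.
\end{equation}
A flawless assignment of a dynamic $(k,d,\lambda)$-instance of size $S$ can be maintained in worst-case time $\poly(S)\,2^{\poly(\lambda)}$. Against an adaptive adversary, the first $q$ updates all succeed with probability at least $1-q\,(nd)^{-\log(nd)}$.
\end{theorem}

\paragraph{Parameters.}
Let $g\ge1$ be the least power of two with $g\ge40k/\lambda$, and put
\[
\delta=d^{-\lambda/2},\qquad s=\lceil\log^3(ngd)\rceil,\qquad N=s\,d^{g+1}.
\]
Then $\log N=O(g\log d+\log\log n)$. By \eqref{eq:slack}, we may assume that $\lambda\ge8g+16$ and that $\lambda$ exceeds any fixed multiple of $\log^2N$.

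Apply Theorem~\ref{thm:rg} to the square of a graph $H$ with at most $N$ vertices, and call the components of the color classes in $H^2$ \emph{clusters}. The color of a vertex is determined by its labeled ball in $H$ of some radius $r_0=O(\log^7N)$. Two vertices of a cluster are within some distance $r_1=O(\log^3N)$ in $H$. Put
\[
r=2(r_0+r_1+2),\qquad w=2(r+3g+3)+1.
\]
We run Theorem~\ref{thm:layers} with these $g$ and $w$ and with $\Sigma=\{0,1\}\times[g]$. Write $y_v=(x_v,\zeta_v)$.

\paragraph{Dangerous flaws.}
Let $\phi$ be a term of $f_F$ and let $a\in\{0,\dots,g\}$. A set $U\subseteq\vbl(\phi)$ is \emph{$a$-admissible} if it contains every $v\in\vbl(\phi)$ with $\zeta_v\le a$ and no $v$ with $\zeta_v>a+1$. Define
\[
\hat f_F(y)=\sum_{a=0}^{g}\ \sum_{\phi}\ \Bigl(\frac1\delta\sum_{U\ a\text{-admissible}}\phi^U(x)\Bigr).
\]
Each bracket is a nonnegative function of at most $k$ entries of $y$, and we regard it as a term of $\hat f_F$. For uniform $y$, the expected number of $a$-admissible sets is at most $(1+1/g)^k$, and these sets are independent of $x$. Therefore
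\begin{equation}\label{eq:hat}
\E\hat f_F\le(g+1)\,e^{k/g}\,d^{-\lambda/2}.
\end{equation}

A flaw is \emph{dangerous} if $\hat f_F(y)\ge1$. Let $\cD$ be the set of dangerous flaws. A variable $v$ is \emph{released} if $\zeta_v\le g-\dist(v,\cD)$. From now on, $U$ is the set of released variables.

\begin{claim}\label{clm:release}
Every flaw satisfies $f_F^U(x)<\delta$.
\end{claim}

\begin{proof}
If $F$ is dangerous, all its variables are released, so $f_F^U(x)=\E f_F<\delta$. Suppose it is not. By Observation~\ref{obs:dist}, the function $\max\{0,g-\dist(v,\cD)\}$ takes values in some set $\{a,a+1\}$ on $\vbl(F)$. So $U\cap\vbl(\phi)$ is $a$-admissible for every term $\phi$, and $f_F^U(x)\le\delta\hat f_F(y)<\delta$.
\end{proof}

A flaw is \emph{live} if it is within distance $g$ of $\cD$. Every flaw that contains a released variable is live. Let $H$ be the subgraph of $G$ induced by the live flaws.

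\begin{claim}\label{clm:sparse}
At any fixed time, with probability at least $1-2^{-s/2}$, every ball of radius $r$ in $H$ has at most $N$ flaws.
\end{claim}

\begin{proof}
We define a test family. Given an instance, consider each set $A$ of $s$ pairwise disjoint flaws that is connected in the $(2g+3)$-th power of its graph. Expand $\prod_{F\in A}\hat f_F$ into products of one term per flaw, and let these products be the tests. Each test has at most $ks$ variables. By disjointness and \eqref{eq:hat}, the $g$-weight is at most
\[
nd\,\Bigl(e\,d^{2g+3}\,(g+1)\,e^{3k/g}\,d^{-\lambda/2}\Bigr)^s\le nd\,\bigl(d^{\,3g+5-3\lambda/8}\bigr)^s\le nd\,2^{-s}.
\]
Here we used $e\le d^2$, $g+1\le d^g$ and $e^{3k/g}\le d^{\lambda/8}$. Since $L(R+1)^L\,nd=2^{O(\log^2(ngd))}$, the conclusion of Theorem~\ref{thm:layers} holds with probability at least $1-2^{-s/2}$.

Suppose that the ball of radius $r$ around $F_0$ in $H$ has more than $N$ flaws. Map each of them to a dangerous flaw within distance $g$. The image has more than $sd$ flaws and is connected in $G^{2g+1}$. A maximal pairwise disjoint subfamily of the image has more than $s$ flaws and is connected in $G^{2g+3}$. Let $A$ be a connected part of this subfamily of size $s$.

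The set $A$ and the paths that connect it lie in $\cC=B(F_0,r+3g+3)$, which has diameter less than $w$. The tests that come from $A$ belong to $\cT(\cC)$, and their sum is $\prod_{F\in A}\hat f_F(y)\ge1$. This contradicts the conclusion of Theorem~\ref{thm:layers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
Assume that the event of Claim~\ref{clm:sparse} holds after every update. By a union bound, this has the stated probability. If it fails, the algorithm may stop.

\emph{Labels.} We keep labels in $[N]$ on the live flaws that are distinct within distance $r$ in $H$. After an update, erase the labels within $H$-distance $r$ of any newly live flaw, and assign the missing labels greedily. If two flaws keep their labels and are now within distance $r$, then they were also within distance $r$ before. So the labels remain valid.

\emph{Clusters.} Give each live flaw the color that Theorem~\ref{thm:rg} computes from its labeled ball of radius $r_0$. For a live flaw $F$, the ball of radius $r_0+r_1+2$ around $F$ in $H$ is a valid input for that theorem. On this input, the flaws within distance $r_1+2$ of $F$ get the same colors as in $H$. Hence no monochromatic path in $H^2$ leads from $F$ to distance more than $r_1$. So the cluster of $F$ lies within distance $r_1$ of $F$.

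\emph{Blocks.} Assign each released variable to the cluster of the oldest flaw that contains it. This gives one block per cluster. A block meets at most $N$ flaws. If a flaw meets two blocks, then their clusters are within distance $2$ in $H$, so they have different colors. Each flaw therefore meets at most $\kappa=O(\log N)$ blocks.

We have $(2^\kappa N)^\kappa=2^{O(\log^2N)}\le1/\delta$. By Claim~\ref{clm:release}, the configuration is $(\kappa,N)$-good, and Lemma~\ref{lem:blocks} maintains a flawless assignment.

\emph{Running time.} All of $g$, $R$, $r$, $w$, $\log d$ and $\log N$ are at most $\poly(\lambda)$. An update changes at most $d^{O(Rw)}\poly(S,\log n)$ entries of $y$. The dangerous flaws, released variables, labels, colors and blocks can change only within distance $O(r+g)$ of these entries or of the variables of the updated flaw. We recompute them there and apply Lemma~\ref{lem:blocks}. The total time is $\poly(S)\,2^{\poly(\lambda)}$.
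\end{proof}

\section{The polynomial criterion -- proof of Theorem~\ref{thm:upper}}\label{sec:amplify}

\subsection{One round of amplification}

The next lemma is our dynamic version of the amplification in \cite{FGHMN26}. Let $C=84^4$.

\begin{lemma}\label{lem:amplify}
Let $\lambda\ge C$ be even and $\kappa=\lfloor\sqrt\lambda/4\rfloor$. Every $(k,d,\lambda)$-instance $\cF$ of size $S$ determines a $(k',d^5,\lambda')$-instance $\cF'$ of size $S'$ on the same variables, where
\[
k'=(\kappa+1)k,\qquad\lambda'=2\lfloor\lambda(\kappa+1)/40\rfloor,\qquad\log S'=O\bigl(\kappa(\log S+\lambda\log d)\bigr).
\]
An update of $\cF$ causes $d^{O(1)}$ updates of $\cF'$. Given a dynamic flawless assignment $x$ of $\cF'$, we can deterministically maintain a flawless assignment of $\cF$. The time is $\poly(S',d,2^\kappa,\log n)$ per update of $\cF$ and per changed entry of $x$.
\end{lemma}

\begin{proof}
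\emph{The new instance.} Let $\delta=d^{-\lambda/2}$. For a set $A$ of flaws, let $U(A)$ be the set of variables of the flaws within distance $1$ of $A$. Define
\[
f^*_F=\frac1\delta\sum_{A\subseteq B(F,2),\ |A|\le\kappa}f_F^{U(A)},
\qquad
f'_F=\sum_{Y}\ \prod_{K\in Y}f^*_K,
\]
where $Y$ ranges over the sets of $\kappa+1$ pairwise disjoint flaws in $B(F,2)$. For each $F\in\cF$, the instance $\cF'$ has a flaw with function $f'_F$ and variable set $\vbl(B(F,2))$.

Expanding the products gives terms on at most $k'$ variables, and gives the bound on $S'$. Two new flaws share a variable only if they come from flaws within distance $5$. There are at most $d^{3\kappa}$ sets $A$, so $\E f_F^*\le d^{3\kappa-\lambda/2}$. By disjointness,
\[
\E f'_F\le\bigl(d^{\,2+3\kappa-\lambda/2}\bigr)^{\kappa+1}\le d^{-\lambda(\kappa+1)/4}\le(d^5)^{-\lambda'}.
\]
An update of $\cF$ changes only the flaws of $\cF'$ that come from within constant distance. We first delete all their old versions and then insert the new ones. Every intermediate instance is a subset of a valid instance, so it is valid.

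\emph{The repair.} Call $F$ \emph{risky} if $f_F^*(x)\ge1$. Keep a maximal set of pairwise disjoint risky flaws, called \emph{centers}. Since $f'_F(x)<1$, each ball $B(F,2)$ contains at most $\kappa$ centers.

Let $U$ be the union of the sets $U(\{K\})$ over all centers $K$. Assign each $v\in U$ to the oldest center $K$ with $v\in U(\{K\})$. This gives one block per center. A flaw meets at most $\kappa$ blocks, and a block meets at most $d^2$ flaws.

If $F$ is risky, then $\vbl(F)\subseteq U$ by maximality, so $f_F^U(x)=\E f_F<\delta$. If $F$ is not risky, let $A$ be the set of centers in $B(F,2)$. Then $U$ and $U(A)$ agree on $\vbl(F)$, so $f_F^U(x)\le\delta f_F^*(x)<\delta$. Finally,
\[
(2^\kappa d^2)^\kappa\le d^{\kappa^2+2\kappa}\le1/\delta.
\]
So the configuration is $(\kappa,d^2)$-good, and Lemma~\ref{lem:blocks} applies.

After a change, we drop the centers that were deleted or are no longer risky, and restore maximality greedily. The risky flaws, centers and blocks change only within constant distance of the change. This gives the time bound.
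\end{proof}

\subsection{Iterating the amplification}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $d^{-C}<2^{-k}$, no flaw can ever be present. So assume $\log d\le k$, and put $X=2k\log d+\log\log n$.

Read the table of each inserted flaw with $2^k$ evaluations. This gives a $(k,d,C)$-instance of size $O(2^k)$. Apply Lemma~\ref{lem:amplify} repeatedly, and let $k_i,d_i,\lambda_i,S_i,\kappa_i$ be the parameters after $i$ rounds. Since $\lambda_i\ge84^4$, we have
\[
\lambda_i^2\ \ge\ \lambda_{i+1}\ \ge\ \lambda_i(\kappa_i+1)/21\ \ge\ \lambda_i^{5/4}.
\]
Hence $k_i/\lambda_i\le21^ik$, and also $\log d_i=5^i\log d$. So \eqref{eq:slack} holds as soon as $\lambda_i\ge C_0(105^iX)^2$.

Let $m$ be the first such $i$. As $\lambda_i$ grows doubly exponentially, $m=O(1+\log\log X)$. By minimality, $\lambda_m\le\poly(X)$. Since $\prod_{i<m}(\kappa_i+1)\le21^m\lambda_m$, the quantities $k_m$, $\log d_m$ and $\log S_m$ are also at most $\poly(X)$.

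An update passes up through the $m$ instances and causes $\prod_{i<m}d_i^{O(1)}=d_m^{O(1)}$ updates of the last one. Theorem~\ref{thm:slack} handles these. The changed variables then pass down through the $m$ repairs, each of which multiplies their number by at most $2^{\poly(X)}$. The total time is $2^{\poly(X)}=2^{\poly(k,\log\log n)}$. Preprocessing only prepares the first layers.

The derived updates are a deterministic function of the original ones, so they come from an adaptive adversary. The failure probability over $q$ updates is at most $q\,d_m^{O(1)}(nd_m)^{-\log(nd_m)}\le q\,n^{-\Omega(\log n)}$.
\end{proof}

\section{A lower bound for black-box algorithms}\label{sec:lower}

In this section flaws are ordinary events and variables take values $\pm1$. The notation is independent of Sections~\ref{sec:layers}--\ref{sec:amplify}. A \emph{query} evaluates one flaw on one assignment. All other computation is free.

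\begin{theorem}\label{thm:lower}
Let $b$ be a sufficiently large integer, $k=b^{100}$, $2\le s\le b$ and $n\ge k^{s^2}$. There is a randomized adaptive adversary that inserts at most $k^{s^2}$ flaws, each on at most $k$ variables, with $d\le k(s^2+2)$ and $p\le e^{-k^{0.9}}$, and has the following property.

Suppose that a black-box algorithm makes at most $2^{k^{0.8}}$ expected queries in each update, and that all its outputs are flawless with probability at least $1-1/k$. Then some update has expected recourse at least $k^{s/100}$.
\end{theorem}

Time bounds both queries and recourse, so the update time is also at least $k^{s/100}$. Taking $s=b$ gives at least $2^{k^{0.01}}$ whenever $n\ge2^{k^{0.03}}$. Taking $n=k^{s^2}$ gives $2^{\sqrt{\log n\log k}/100}$, and for $s=b$ we then have $k\le\log^{50}n$ and $\log k=\Theta(\log\log n)$. This proves Theorem~\ref{thm:lower-informal}.

\subsection{The adversary}

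Let $\rho=1/b$ and $\eta=\rho/(64s^2)$. Let $W=[k]^s$, and use the variable set $W^s$. Any further variables are ignored.

A \emph{$j$-slice} is obtained by fixing the components $u_i\in W$ for all $i\ne j$. We identify it with $W$. A \emph{line in direction $i$} of a slice is a set of $k$ points that differ only in coordinate $i\in[s]$ of $W$. Every variable lies on $s^2$ lines.

The adversary secretly draws uniform signs $h_v\in\{\pm1\}$ and uniform subsets $Q_1,\dots,Q_s\subseteq[k]$ of size $\rho k$, all independently. For a set $A$ of variables, the \emph{bias} of $x$ on $A$ is
\[
\avg_A(x)=\frac1{|A|}\sum_{v\in A}h_vx_v.
\]
For a line $\Lambda$ in direction $i$, let $\Lambda^Q$ be the set of its points whose coordinate $i$ lies in $Q_i$.

\paragraph{Stage 1 (Hiding the cascades).}
In a fixed order, insert for every line $\Lambda$ the \emph{line flaw}
\[
\avg_\Lambda(x)-\avg_{\Lambda^Q}(x)>\eta,
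\]
with variable set $\Lambda$. Let $\sigma$ be the output after this stage.

\paragraph{Stage 2 (Selection).}
Draw $j\in[s]$ uniformly. For each $i\ne j$, draw a uniform subset $P_i\subseteq W$ of size $\rho|W|$. Draw $u_i$ uniformly from $W$ if $i<j$, and uniformly from $P_i$ if $i>j$. These components define the \emph{target} $j$-slice $\Gamma$.

Among the subsets of $\Gamma$ of size $\rho|W|$, let $P_j$ be a uniformly random one on which $\sigma$ has minimum bias. Split $P=P_1\times\dots\times P_s$ lexicographically into groups of size $\rho k$. For each group in order, insert the flaw ``fewer than a quarter of the variables of the group differ from $\sigma$''. Let $\sigma'$ be the output after this stage.

\paragraph{Stage 3 (Starting the cascade).}
For $0\le i\le s$, let $Z_i=[k]^i\times Q_{i+1}\times\dots\times Q_s\subseteq\Gamma$. For each of the $(\rho k)^{s-1}$ lines $\Lambda\subseteq Z_1$ in direction $1$, insert the flaw $\avg_{\Lambda^Q}(x)>\eta$. Let $\sigma''$ be the final output.

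\paragraph{Parameters of the instance.}
Every variable lies in at most $s^2+2$ flaws, and there are at most $k^{s^2}$ flaws. Let
\[
p=e^{-\eta^2\rho k/2}\le e^{-k^{0.93}/8192}\le e^{-k^{0.9}}.
\]
By Hoeffding's inequality, the flaws of Stages 2 and 3 have probability at most $p$. The same inequality shows that
\begin{equation}\label{eq:hidden}
\Pr_{Q_i}\bigl[\avg_\Lambda(x)-\avg_{\Lambda^Q}(x)>\eta\bigr]\le p\qquad\text{for every fixed }x\text{ and }h.
\end{equation}
For uniform $x$, the probability of a line flaw does not depend on $Q_i$. So it is also at most $p$. Every flaw has a description of $O(k\log n)$ bits, so the amortized bound of \cite{HMRST26} applies to this sequence.

\subsection{The silent run}

Let $M=k\cdot k^{s^2}\cdot2^{k^{0.8}}$. The \emph{silent run} executes Stages 1 and 2 with the same coins of the algorithm and of the adversary, but every query to a line flaw is answered ``absent''. It is stopped if it attempts more than $M$ queries. Any output that it does not produce is taken to be all ones.

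Let $\mathcal E$ be the event that the real run has only flawless outputs, makes at most $M$ queries, and coincides with the silent run through Stage 2.

\begin{claim}\label{clm:silent}
$\Pr[\mathcal E]\ge1-3/k$.
\end{claim}

\begin{proof}
The first two requirements each fail with probability at most $1/k$, the second by Markov's inequality. Given the second, the runs can differ only if the silent run queries a line flaw on an assignment in which it is present. The silent run is independent of $Q_1,\dots,Q_s$. By \eqref{eq:hidden}, this has probability at most $Mp\le1/k$.
\end{proof}

For $0\le i\le s$, let $c_i$ be the fraction of the variables in $W^i\times P_{i+1}\times\dots\times P_s$ on which $\sigma$ and $\sigma'$ differ in the silent run. The next lemma says that bias appears wherever this fraction drops.

\begin{lemma}\label{lem:selection}
There is a number $\mu\ge1/2$ such that, in the silent run,
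\[
\E[\avg_\Gamma(\sigma')]=\frac{2\mu\rho}{(1-\rho)\,s}\,\E[c_0-c_s].
\]
\end{lemma}

\begin{proof}
Let $\xi$ denote the coins of the algorithm. In the silent run, $\sigma$ is a function of $\xi$, and $\sigma'$ is a function of $(\xi,P)$.

Given $\xi$, $j$, $u$ and the sets $P_i$ with $i\ne j$, the products $h_v\sigma_v$ on $\Gamma$ are independent uniform signs. By symmetry, $P_j$ is then a uniform subset of size $\rho|W|$. So $\xi,P_1,\dots,P_s$ and $j$ are independent. Given all of them, the $u_i$ are independent and uniform in $W$ for $i<j$ and in $P_i$ for $i>j$.

Let $-\mu$ be the expected bias of $\sigma$ on $P_j$. With probability at least $3/4$, at least $\rho|W|$ of the signs are negative, and then this bias is $-1$. Hence $\mu\ge1/2$.

Condition on $(\xi,P,j,u)$. By symmetry, $h_v\sigma_v$ has mean $-\mu$ for $v\in P_j$, has a common mean on the rest of $\Gamma$, and the means sum to zero. That is,
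\[
\E[h_v\sigma_v\mid\xi,P,j,u]=\frac{\mu}{1-\rho}\bigl(\rho-\mathbf 1[v\in P_j]\bigr)\qquad\text{for }v\in\Gamma.
\]
Let $\chi_v=\mathbf 1[\sigma'_v\ne\sigma_v]$, which is fixed by the conditioning. Since $\sigma'_v=(1-2\chi_v)\sigma_v$,
\[
\E[\avg_\Gamma(\sigma')\mid\xi,P,j,u]
=\frac{2\mu\rho}{1-\rho}\Bigl(\frac1{|P_j|}\sum_{v\in P_j}\chi_v-\frac1{|\Gamma|}\sum_{v\in\Gamma}\chi_v\Bigr).
\]
Averaging over $u$ turns the bracket into $c_{j-1}-c_j$. Averaging over $j$ gives $(c_0-c_s)/s$.
\end{proof}

\subsection{Forcing the cascade}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose every update has expected recourse at most $T$, and let $\gamma=T\rho^{s-1}/k$. We show that $\gamma\ge\rho/(32s)$. We may assume $\gamma\le1/16$.

\emph{The target is biased after Stage 2.} On $\mathcal E$, the flaws of Stage 2 force $c_0\ge1/4$. This stage has $\rho^{s-1}k^{s^2}/k$ updates, so $\E[c_s\mathbf 1_{\mathcal E}]\le\gamma$. By Claim~\ref{clm:silent},
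\[
\E[c_0-c_s]\ge\frac14\Bigl(1-\frac3k\Bigr)-\gamma-\frac3k\ge\frac18.
\]
By Lemma~\ref{lem:selection}, $\E[\avg_\Gamma(\sigma')]\ge\rho/(8s)$ in the silent run.

\emph{Stage 3 removes the bias.} On $\mathcal E$, the flaws of Stage 3 force $\avg_{Z_0}(\sigma'')\le\eta$. The set $Z_i$ is a disjoint union of lines $\Lambda$ in direction $i$, and $Z_{i-1}$ is the union of their parts $\Lambda^Q$. So the line flaws force
\[
\avg_{Z_i}(\sigma'')\le\avg_{Z_{i-1}}(\sigma'')+\eta\qquad\text{for }i=1,\dots,s.
\]
As $Z_s=\Gamma$, we get $\avg_\Gamma(\sigma'')\le(s+1)\eta\le\rho/(32s)$.

\emph{Comparing the two.} Stage 3 changes at most $T(\rho k)^{s-1}=\gamma|\Gamma|$ variables in expectation. Each change moves the bias on $\Gamma$ by at most $2/|\Gamma|$. On $\mathcal E$, the two runs have the same $\sigma'$. Therefore
\[
\frac{\rho}{8s}\ \le\ \frac{\rho}{32s}+2\gamma+\frac3k\ \le\ \frac{\rho}{16s}+2\gamma.
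\]
So $\gamma\ge\rho/(32s)$, and $T\ge k\,b^{s-2}/(32s)\ge b^s=k^{s/100}$.
\end{proof}

\section{Dynamic CNF problem}\label{sec:cnf}

\begin{proof}[Proof of Theorem~\ref{thm:cnf}]
When a clause is inserted, read only its first $k=\lceil C\log d\rceil$ literals, which we may take to be on distinct variables. Its flaw is the event that all of them are false. This flaw has probability $2^{-k}\le d^{-C}$ and shares variables with at most $d$ flaws. A flawless assignment satisfies every original clause, so Theorem~\ref{thm:upper} gives the result.
\end{proof}

For $d\le\polylog n$, the update time is $2^{\poly(\log\log n)}$. It stays $n^{o(1)}$ up to $d=2^{\log^cn}$ for an absolute constant $c>0$.

\section{Conclusion and future work}\label{sec:conclusion}

Under the polynomial criterion, the number of variables per flaw governs the worst-case cost of the dynamic LLL against an adaptive adversary. The dependence on it is exponential, whereas it is polynomial for amortized bounds and for oblivious adversaries. We leave four questions open.
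\begin{itemize}
\item Can CNF formulas be maintained in worst-case time $\poly(d,\log n)$?
\item Does Theorem~\ref{thm:upper} extend to the criterion $epd\le1-\varepsilon$?
\item Does Theorem~\ref{thm:lower} hold for algorithms that can read the flaws?
\item For $k,d\le\polylog n$, is the worst-case cost $n^{o(1)}$ or $n^{\Omega(1)}$?
\end{itemize}

\begin{thebibliography}{FGHMN26}\small

\bibitem[Alo91]{Alon91} N.~Alon. A parallel algorithmic version of the local lemma. \emph{Random Structures \& Algorithms} 2(4), 1991.

\bibitem[BBFKS25]{BBFKS25} A.~Bernstein, S.~Bhattacharya, N.~Fischer, P.~Kiss and T.~Saranurak. Separations between oblivious and adaptive adversaries for natural dynamic graph problems. arXiv:2510.20341, 2025.

\bibitem[BBG+22]{BBG22} A.~Bernstein, J.~van den Brand, M.~Probst Gutenberg, D.~Nanongkai, T.~Saranurak, A.~Sidford and H.~Sun. Fully-dynamic graph sparsifiers against an adaptive adversary. \emph{ICALP}, 2022.

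\bibitem[Bec91]{Beck91} J.~Beck. An algorithmic approach to the Lov\'asz local lemma I. \emph{Random Structures \& Algorithms} 2(4), 1991.

\bibitem[BKM+22]{BKM22} A.~Beimel, H.~Kaplan, Y.~Mansour, K.~Nissim, T.~Saranurak and U.~Stemmer. Dynamic algorithms against an adaptive adversary: generic constructions and lower bounds. \emph{STOC}, 2022.

\bibitem[BSS22]{BSS22} S.~Bhattacharya, T.~Saranurak and P.~Sukprasert. Simple dynamic spanners with near-optimal recourse against an adaptive adversary. \emph{ESA}, 2022.

\bibitem[CKP19]{CKP19} Y.-J.~Chang, T.~Kopelowitz and S.~Pettie. An exponential separation between randomized and deterministic complexity in the LOCAL model. \emph{SIAM Journal on Computing} 48(1), 2019.

\bibitem[EL75]{EL75} P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, 1975.

\bibitem[FG17]{FG17} M.~Fischer and M.~Ghaffari. Sublogarithmic distributed algorithms for Lov\'asz local lemma, and the complexity hierarchy. \emph{DISC}, 2017.

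\bibitem[FGHMN26]{FGHMN26} M.~Flin, M.~Ghaffari, M.~M.~Halld\'orsson, Y.~Maus and A.~Nolin. LOCAL LLL in $\poly(\log\log n)$ rounds. arXiv:2610.17133, 2026.

\bibitem[GHK18]{GHK18} M.~Ghaffari, D.~G.~Harris and F.~Kuhn. On derandomizing local distributed algorithms. \emph{FOCS}, 2018.

\bibitem[GP26]{GP26} M.~Ghaffari and S.~Peng. Constant-time dynamic edge coloring, via dynamic splitting and LLL. arXiv:2611.06611, 2026.

\bibitem[HMRST26]{HMRST26} B.~Haeupler, S.~Mitrovi\'c, S.~Ramachandran, W.-H.~Sheu and R.~Tarjan. Dynamic construction of the Lov\'asz local lemma. arXiv:2604.20836, 2026.

\bibitem[Hoe63]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58, 1963.

\bibitem[HP26]{HP26} B.~Haeupler and A.~Paramonov. Maintaining random assignments under adversarial dynamics. arXiv:2604.05606, 2026.

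\bibitem[MT10]{MT10} R.~A.~Moser and G.~Tardos. A constructive proof of the general Lov\'asz local lemma. \emph{Journal of the ACM} 57(2), 2010.

\bibitem[Ove83]{Ove83} M.~H.~Overmars. \emph{The Design of Dynamic Data Structures}. Springer, 1983.

\bibitem[RG20]{RG20} V.~Rozho\v{n} and M.~Ghaffari. Polylogarithmic-time deterministic network decomposition and distributed derandomization. \emph{STOC}, 2020. arXiv:1907.10937.

\end{thebibliography}
\end{document}
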